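\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\boldheader}[1]{\medskip\noindent{\bf\boldmath #1:}\quad}
\newcommand{\F}{\mathbb{F}}

\title{{\huge Larger Even Factors by Fewer Chords:}\\[3mm]
\Large the sharp bound $(3m-k+3)/5$ for $k$ components,\\
and the exact solution of Catlin's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many edges an even factor can be guaranteed to have when the number of its components is prescribed.

If a connected simple graph with $m$ edges has an even factor with at most $k$ components, then it has such a factor with at least $(3m-k+3)/5$ edges. Equality occurs for every $k$. The bound connects the ratio $3/5$, recently established for spanning closed trails, with the ratio $4/7$ known for unrestricted even factors.

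For $k=1$ we find the extremal function exactly. Apart from three graphs, a spanning closed trail with at least $(3m+4)/5$ edges exists whenever there is one at all, and the rounded bound is attained for every $m\ge3$.

The proofs compare two estimates for the number of edges that must be fixed or forbidden to single out one 2-factor. The lower bound comes from a Pfaffian. The upper bound comes from a sweep along the circuits of a carefully chosen 2-factor.

\medskip\noindent
{\bf keywords:} even factor, supereulerian graph, spanning closed trail, 2-factor, Hamiltonian circuit, Pfaffian.
\end{abstract}

\section{Introduction}

A graph is supereulerian if one closed trail visits all its vertices. Every 4-edge-connected graph has this property \cite{Jae79}, but deciding it is NP-complete \cite{Pul79}. It is natural to ask how much of such a graph one spanning closed trail can cover. In a cubic graph the answer is two thirds of the edges, and Catlin conjectured that this is the worst case. His conjecture turned out to be false. This paper gives the exact answer, and treats the more general question in which $k$ disjoint closed trails may share the work.

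\boldheader{Notation and Terminology}
Graphs are finite, undirected and simple. A {\em multigraph} may have parallel edges. Loops occur only as the result of contractions. For a vertex set $U$ we write $\delta(U)$ for the set of edges with exactly one end in $U$. We identify a spanning subgraph with its edge set. An edge set is {\em even} if every vertex has even degree in it.

\begin{definition}
An {\em even factor} is an even edge set in which every vertex has positive degree. It is a {\em 2-factor} if all degrees are two. If $G$ has an even factor with at most $k$ components, then $\ell_k(G)$ denotes the maximum number of edges in such a factor.
\end{definition}

The connected even factors are the edge sets of the spanning closed trails of positive length. Given a 2-factor $H$, we call all edges outside $H$ {\em chords}, including those that join different circuits of $H$.

\boldheader{Problems}
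{\em Catlin's problem} asks for the minimum of $\ell_1(G)$ over the supereulerian graphs $G$ with $m$ edges. The {\em even factor problem} asks the same question without any restriction on the number of components. Between them lies the problem of bounding $\ell_k(G)$ in terms of $m$ and $k$. Spanning even subgraphs with a bounded number of components have been studied from the viewpoint of existence in \cite{NLX12}.

In each case the complement of an optimal factor is a forest, so the factor has more than $m/2$ edges. For multigraphs the ratio $\frac12$ cannot be improved: double all edges of a circuit except two adjacent ones.

\boldheader{Previous Results}
Li, Li and Mao \cite{LLM04} disproved Catlin's conjecture by a family of graphs in which $\ell_1(G)/m$ tends to $\frac35$, and conjectured that $\ell_1(G)\ge\frac35m$ always holds. Regular graphs and other degree conditions are treated in \cite{LLM04,HK19,Hag18}.

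The conjecture of Li, Li and Mao is proved in a preprint of December 2026 \cite{Pre26}. We claim no priority for the ratio $\frac35$. We have seen only excerpts of that preprint and cannot compare the proofs; the case $k=1$ of our argument may overlap with it.

For unrestricted even factors, Favaron and Kouider \cite{FK14} obtained the bound $\frac9{16}(m+1)$. Chen and Fan \cite{CF18} improved it to $\frac47(m+1)$, which is attained by copies of $K_4$ linked by bridges. We know of no earlier sharp bound that depends on $k$.

\boldheader{Our results and methods}
For every connected graph $G$ with $m$ edges for which $\ell_k(G)$ is defined, we prove (Theorem~\ref{thm:main})
\[
\ell_k(G)\ \ge\ \frac{3m-k+3}{5}.
\]
None of the three coefficients can be improved. At $k=(m+1)/7$ the right-hand side is the bound of Chen and Fan, and for every smaller $k$ it is larger.

For $k=1$ we prove $\ell_1(G)\ge(3m+4)/5$ unless $G$ is $K_4$, $K_{3,3}$ or the triangular prism (Theorem~\ref{thm:exact}). Together with matching examples, this gives the exact answer to Catlin's problem for every $m\ge3$.

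\medskip
Here is an outline. We first reduce to a graph with $n$ vertices and $n+f$ edges in which every admissible even factor is a 2-factor. It remains to show that $f$ cannot be much larger than $\frac23n$. For this we ask how many edges must be fixed or forbidden before only one solution survives.

Section~\ref{sec:lower} shows that about $2f-n$ edges are necessary. Connectivity of an even edge set can be certified by a Pfaffian whose degree is only half the number of vertices. Each fixed edge can be contracted, which lowers this degree further.

Section~\ref{sec:upper} shows that about $f/2$ edges are sufficient. We fix one edge in each of the $k$ circuits of a 2-factor and forbid half of the chords. The sharp dependence on $k$ needs one more step: if the 2-factor is lexicographically longest, then $k-1$ chords can be left out of the count. The two estimates are combined in Section~\ref{sec:results}.

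Some ingredients have well-known relatives. Parity theorems for Hamiltonian circuits go back to Smith \cite{Tut46} and Thomason \cite{Tho78}. Our summation argument is that of the Chevalley--Warning theorem. Alternating matrices in characteristic two were related to odd ear-decompositions by Szegedy and Szegedy \cite{SS06}. Our way of splitting the chords in two follows the pattern of Sheehan's extremal uniquely Hamiltonian graphs \cite{She77}. The proofs below do not depend on any of the cited results.

\boldheader{Preliminaries}
Call a graph {\em $k$-saturated} if it has a 2-factor with at most $k$ circuits, and each of its even factors with at most $k$ components is a 2-factor. It suffices to study such graphs:

\begin{proposition}\label{prop:reduce}
Let $G$ be a connected graph with $m$ edges for which $\ell_k(G)$ is defined. Then there is a connected $k$-saturated graph $G^*$ with $\ell_k(G)$ vertices and $m$ edges. If $G^*$ has no vertex of degree two, then it is isomorphic to $G$.
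\end{proposition}

\begin{proof}
Let $H$ be an even factor with at most $k$ components and $\ell_k(G)$ edges. Take an Euler tour of each component and turn it into a circuit, with a separate vertex for each visit. For every $v\in V(G)$ choose one of its copies $v^*$, and add an edge $u^*v^*$ for each $uv\in E(G)\setminus H$. Let $G^*$ be the result.

Identifying the copies of each vertex gives back $G$, so $G^*$ is simple. It is connected, because contracting its new circuits gives the same multigraph as contracting the components of $H$ in $G$. The copies that were not chosen have degree two, which gives the last assertion.

An even factor of $G^*$ with at most $k$ components yields one of $G$ with equally many edges. It therefore has at most $\ell_k(G)=|V(G^*)|$ edges, and so it is a 2-factor.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section all polynomials are over $\F_2$ and have one variable for each edge. A polynomial is evaluated at an edge set by substituting its incidence vector.

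\subsection{A polynomial that certifies connectivity}

\begin{lemma}\label{lem:pfaff}
Let $\Gamma$ be a multigraph, possibly with loops, with an odd number $\nu$ of vertices. There is a polynomial $P$ of degree at most $(\nu-1)/2$ such that:
\begin{itemize}
\item[{\rm(a)}] if $J$ is even and $P(J)=1$, then $(V(\Gamma),J)$ is connected;
\item[{\rm(b)}] if $J$ is a Hamiltonian circuit, then $P(J)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\nu=1$, take $P=1$. Otherwise fix a vertex $r$, and let
\[
P\ :=\ \sum_M\ \prod_{e\in M}x_e ,
\]
where $M$ runs over the perfect matchings of $\Gamma-r$. Deleting $r$ from a Hamiltonian circuit leaves a path with exactly one perfect matching. This proves (b).

For (a), let $A$ be the matrix over $\F_2$, indexed by $V(\Gamma)\setminus\{r\}$, that has zero diagonal and whose entry $A_{uv}$ for $u\ne v$ is the number of edges of $J$ joining $u$ and $v$. In the expansion of $\det A$, a permutation and its inverse contribute equal terms. So only the involutions without fixed points remain, and $\det A=P(J)$.

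Suppose that $(V(\Gamma),J)$ has a component $U$ with $r\notin U$. As $J$ is even, the incidence vector of $U$ lies in the kernel of $A$. Hence $P(J)=0$.
\end{proof}

For an edge set $N$, let $h(N)$ denote the number of Hamiltonian circuits containing $N$.

\begin{lemma}\label{lem:parity}
Let $\Gamma$ be a loopless multigraph with $n\ge3$ vertices and $n+f$ edges, and let $\emptyset\ne N\subseteq E(\Gamma)$. Suppose that every connected even factor containing $N$ is a Hamiltonian circuit. If $h(N)$ is odd, then $|N|\ge2f+2-n$.
\end{lemma}

\begin{proof}
Write $t:=|N|$. Since $N$ lies in a Hamiltonian circuit, $\Gamma$ is connected. Its even edge sets therefore form a vector space of dimension $f+1$. Those containing $N$ form a nonempty affine subspace $\mathcal A$ of dimension $d\ge f+1-t$.

Let $N':=N$ if $n-t$ is odd. Otherwise obtain $N'$ from $N$ by removing one edge. In both cases $N'$ is a forest, and $\Gamma/N'$ has an odd number of vertices, at most $n-t+1$. Let $P$ be the polynomial of Lemma~\ref{lem:pfaff} for $\Gamma/N'$. Its degree is at most $(n-t)/2$.

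Let $J\in\mathcal A$. Then $J\setminus N'$ is even in $\Gamma/N'$. If $P(J\setminus N')=1$, then this set is connected and spanning in $\Gamma/N'$. As $N'\subseteq J$, the set $J$ is then a connected even factor of $\Gamma$, and thus a Hamiltonian circuit. Conversely, a Hamiltonian circuit containing $N$ contracts to a Hamiltonian circuit of $\Gamma/N'$. Consequently
\[
\sum_{J\in\mathcal A}P(J\setminus N')\ \equiv\ h(N)\ \equiv\ 1\pmod 2 .
\]
Parametrize $\mathcal A$ affinely by $\F_2^d$. A monomial of degree less than $d$ misses a variable, so its sum over $\F_2^d$ is zero. Hence $d\le\deg P$. This gives $f+1-t\le(n-t)/2$, as required.
\end{proof}

\subsection{The cost of isolation}

\begin{definition}
A pair $(R,D)$ of disjoint edge sets {\em isolates} a Hamiltonian circuit if this is the only Hamiltonian circuit that contains $R$ and avoids $D$. The {\em cost} of the pair is $|R|+|D|$.
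\end{definition}

\begin{theorem}\label{thm:lower}
Let $\Gamma$ be a loopless multigraph with $n\ge3$ vertices and $n+f$ edges, and let $(R,D)$ isolate a Hamiltonian circuit. Suppose that every connected even factor containing $R$ is a Hamiltonian circuit.
\begin{itemize}
\item[{\rm(a)}] If $R\ne\emptyset$, then $|R|+|D|\ge2f+2-n$.
\item[{\rm(b)}] If $R=\emptyset$, then $\max\{2,|D|\}\ge2f+2-n$. If moreover $\Gamma$ has a vertex of degree two, then $\max\{1,|D|\}\ge2f+2-n$.
\end{itemize}
\end{theorem}

\begin{proof}
Inclusion--exclusion gives $1=\sum_{S\subseteq D}(-1)^{|S|}h(R\cup S)$. So $h(N)$ is odd for some $N$ with $R\subseteq N\subseteq R\cup D$. If $N\ne\emptyset$, we are done by Lemma~\ref{lem:parity}.

Now suppose that $N=\emptyset$, and hence $R=\emptyset$. For any vertex $v$, the number $h(\emptyset)$ is the sum of $h(\{e,e'\})$ over all pairs of edges at $v$. One of these terms is odd, and we apply Lemma~\ref{lem:parity} to that pair. If $v$ has degree two, then $h(\emptyset)=h(\{e\})$ for an edge $e$ at $v$, and we apply the lemma to $\{e\}$ instead.
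\end{proof}

\section{Isolating a 2-Factor}\label{sec:upper}

Let $H$ be a 2-factor of a graph $G$. Another 2-factor $J$ {\em agrees} with $H$ at a vertex if both have the same two edges there. Equivalently, $J$ contains no chord at that vertex.

\subsection{Sweeping a path}

Let $v_1,\dots,v_q$ be a path in $H$. Its {\em outer edges} are the edges of $H$ at $v_1$ and $v_q$ that do not belong to the path. There is just one outer edge if the path spans a circuit of $H$. If a chord meets the path, its {\em first end} is its end $v_j$ with the smallest index $j$.

\begin{lemma}\label{lem:sweep}
Let $J$ be a 2-factor that contains the outer edges of the path $v_1,\dots,v_q$ but disagrees with $H$ at some vertex of this path. Let $p\in\{0,1\}$. Then there is an index $j\equiv p\pmod2$ such that:
\begin{itemize}
\item[{\rm(i)}] $J$ contains a chord whose first end is $v_j$;
\item[{\rm(ii)}] $J$ contains no chord at $v_1,\dots,v_{j-2}$, and at most one chord at $v_{j-1}$ if $j\ge2$.
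\end{itemize}
\end{lemma}

\begin{proof}
Every edge of the path has an end whose index is congruent to $p$. If $J$ agreed with $H$ at all these vertices, it would contain the path and its outer edges, contrary to the hypothesis.

So let $j\equiv p$ be the smallest such index at which $J$ disagrees with $H$. Then $J$ contains the outer edge at $v_1$ and all edges of the path $v_1,\dots,v_{j-1}$. This gives (ii).

Take a chord of $J$ at $v_j$. By (ii), its other end is not among $v_1,\dots,v_{j-2}$. It is not $v_{j-1}$ either, because $G$ is simple. This gives (i).
\end{proof}

Thus we may split the chords meeting the path by the parity of the index of their first end, and forbid the smaller class. Every 2-factor that contains the outer edges and avoids this class agrees with $H$ along the whole path. We call this {\em sweeping} the path. Chords that are already known to be absent can be ignored when forming the two classes.

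\subsection{How to save one chord per circuit}

Sweeping all circuits of $H$ forbids up to half of all chords. A good choice of $H$ lets us do better.

\begin{theorem}\label{thm:upper}
Let $G$ be a connected graph with $n$ vertices and $n+f$ edges that has a 2-factor with at most $k$ circuits. Then $G$ has a 2-factor $H$ with circuits $C_1,\dots,C_\kappa$, where $\kappa\le k$, edges $r_i\in E(C_i)$ for $i=1,\dots,\kappa$, and a set $D$ of chords with
\[
|D|\ \le\ \tfrac12(f-\kappa+1),
\]
such that the following holds. If a 2-factor $J$ avoids $D$, contains $r_1,\dots,r_\kappa$, and has at least one of these edges on each of its circuits, then $J=H$.
\end{theorem}

\begin{proof}
Among all 2-factors with at most $k$ circuits, and all orderings of their circuits, choose $H$ and $C_1,\dots,C_\kappa$ so that $(|E(C_1)|,|E(C_2)|,\dots)$ is lexicographically maximum. Choose any edge $r_i$ of $C_i$ and call it a {\em root}. Number the vertices of $C_i$ along the path $C_i-r_i$.

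Let $G_0:=G$ and $G_i:=G_{i-1}-V(C_i)$. Let $L_i$ be the set of chords of $G_{i-1}$ that meet $C_i$. The sets $L_1,\dots,L_\kappa$ partition the $f$ chords.

For each component $K$ of $G_i$ that is adjacent to $C_i$, choose one chord between $C_i$ and $K$ whose end on $C_i$ has the largest index. Call this chord {\em spare}. If $L_i$ contains $s_i$ spare chords, then $G_i$ has $s_i-1$ more components than $G_{i-1}$. Since $G_0$ has one component and $G_\kappa$ has none, there are exactly $\kappa-1$ spare chords.

Split the chords of $L_i$ that are not spare by the parity of the index of their first end on $C_i-r_i$. Let $D_i$ be the smaller class, and let $p_i$ be its parity. Then $D:=D_1\cup\dots\cup D_\kappa$ has at most $\frac12(f-\kappa+1)$ elements.

\medskip
Now let $J$ be as in the statement, and suppose that $J\ne H$. Let $i$ be the smallest index such that $J$ disagrees with $H$ somewhere on $C_i$. Then $C_1,\dots,C_{i-1}$ are circuits of $J$.

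Apply Lemma~\ref{lem:sweep} with $p=p_i$ to the path $C_i-r_i=v_1,\dots,v_q$. We obtain an index $j\equiv p_i$ and a chord $g\in J$ with first end $v_j$. This chord meets no earlier circuit, so $g\in L_i$. As $g\notin D_i$, it is spare. Let $K$ be the vertex set of the component of $G_i$ for which it was chosen. Note that $K$ is a union of circuits of $H$.

\boldheader{Claim}
We have $j\ge2$ and $J\cap\delta(K)=\{g,g'\}$, where $g'$ is a chord at $v_{j-1}$.

\smallskip
Indeed, every edge of $J\cap\delta(K)$ is a chord with one end on $C_i$. By the choice of $g$, the index of that end is at most $j$. By Lemma~\ref{lem:sweep}(ii), it is at least $j-1$. The chords from $v_j$ to $K$ other than $g$ are not spare, so they belong to $D_i$ and not to $J$. Finally, $J$ contains at most one chord at $v_{j-1}$. Since $|J\cap\delta(K)|$ is even, the Claim follows.

\medskip
By the Claim, the edges of $J$ inside $K$ form some circuits and one path $Q$, possibly a single vertex, that joins the ends of $g$ and $g'$ in $K$. Together these cover $K$.

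Construct a new 2-factor from $H$ as follows. Remove the circuits of $H$ inside $K$ and put in the circuits of $J$ inside $K$. In $C_i$, replace the edge $v_{j-1}v_j$ by $g'$, $Q$ and $g$.

Each circuit of $J$ inside $K$ contains a root, and the number of roots inside $K$ is the number of circuits that we removed. So the new 2-factor has at most $\kappa$ circuits. It contains $C_1,\dots,C_{i-1}$ and a circuit that is longer than $C_i$. This contradicts the choice of $H$.
\end{proof}

\subsection{A single circuit}

For $k=1$, Theorem~\ref{thm:upper} isolates a Hamiltonian circuit at cost at most $1+f/2$. The exact solution of Catlin's problem requires us to remove the extra $1$. We treat the most rigid case first.

\begin{lemma}\label{lem:cubic}
In a Hamiltonian cubic bipartite graph with $n\ge8$ vertices, some Hamiltonian circuit can be isolated at cost at most $n/4$.
\end{lemma}

\begin{proof}
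Let $H=v_1\dots v_n$ be a Hamiltonian circuit, and let $r:=n/2$. We may assume that some chord does not join antipodal vertices. Otherwise replace $H$ by $v_1\dots v_rv_nv_{n-1}\dots v_{r+1}$; on this circuit the ends of the chord $v_2v_{r+2}$ are at distance $3<r$.

Let the chord at $v_i$ end at $v_{i+d_i}$, with indices modulo $n$. Here $d_i$ is odd and $3\le d_i\le n-3$. The cyclic sequence $(d_i)$ is not constant, since a constant value $d$ would satisfy $d=n-d$. So it has both a descent $d_{i+1}<d_i$ and a step that is not a descent. After rotating the indices, exactly one of the inequalities $d_2<d_1$ and $d_3<d_2$ holds.

Put $q_i:=i+d_i$ for $i=1,2,3$. These are distinct elements of $\{4,\dots,n\}$. As the $d_i$ are odd, $q_{i+1}-q_i$ is negative at a descent and positive otherwise. Hence $q_2$ does not lie between $q_1$ and $q_3$.

Forbid the chords at $v_1$ and $v_3$. Every remaining Hamiltonian circuit agrees with $H$ at $v_1,v_3,v_{q_1},v_{q_3}$. It therefore agrees with $H$ at $v_2$, and then also at $v_{q_2}$. Let $U$ be the set of these six vertices. The other $r-3$ chords do not meet $U$.

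The graph $H-U$ consists of paths, whose outer edges lie in every remaining Hamiltonian circuit. Sweep these paths one after the other, and charge each chord to the first path that it meets. A path that is charged with $c$ chords requires at most $\lfloor c/2\rfloor$ forbidden chords. At the end, $H$ is isolated.

One of the paths, say $A$, consists of the vertices strictly between $v_{q_1}$ and $v_{q_3}$. Since $q_1$ and $q_3$ are even, $A$ has an odd number of vertices. Hence an odd number of chords have exactly one end in $A$. These are charged to $A$ if $A$ is swept first, and not if it is swept last. So in one of these two orders, $A$ is charged with an odd number of chords. The total cost is then at most $2+\frac12(r-4)=n/4$.
\end{proof}

\begin{proposition}\label{prop:half}
Let $G$ be a Hamiltonian graph with $n\ge7$ vertices and $n+f$ edges, where $f<n$. Then some Hamiltonian circuit can be isolated at cost at most $f/2$.
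\end{proposition}

\begin{proof}
Fix a Hamiltonian circuit $H$ and a direction on it. For a vertex $v$, number the circuit as $v=v_1,v_2,\dots,v_n$. Let $D_{\rm odd}$ and $D_{\rm even}$ be the sets of chords whose first end has odd and even index, respectively, and put $a(v):=|D_{\rm odd}|$.

By Lemma~\ref{lem:sweep}, the pair $(\{v_nv_1\},D_{\rm even})$ isolates $H$. So does $(\emptyset,D_{\rm odd})$: this set contains all chords at $v_1$, so every Hamiltonian circuit avoiding it contains $v_nv_1$. The two costs are $f+1-a(v)$ and $a(v)$. We are therefore done unless $a(v)=(f+1)/2$ for every vertex $v$, which we now assume.

Let $o(v)$ be the number of chords $v_1v_j$ with $j$ even. Compare the numberings that start at $v_1$ and at $v_2$. A chord not incident with $v_1$ is counted in exactly one of $a(v_1)$ and $a(v_2)$. A chord $v_1v_j$ is counted in $a(v_1)$, and it is counted in $a(v_2)$ if and only if $j$ is even. Hence
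\[
f+1\ =\ a(v_1)+a(v_2)\ =\ f+o(v_1).
\]
So $o(v)=1$ for every $v$.

If $n$ is odd, then each chord contributes to $o(v)$ at exactly one of its ends. This gives $f=n$, a contradiction. Thus $n$ is even and $n\ge8$. Colour the vertices alternately along $H$. The chords that join the two colours form a perfect matching $M$, and $H\cup M$ is a cubic bipartite graph.

Each of the other $f-n/2$ chords lies inside a colour class. The two classes have the same size, so every Hamiltonian circuit has equally many edges inside each of them. Forbid the chords inside the class that contains fewer. This costs at most $\frac12(f-n/2)$ and leaves exactly the Hamiltonian circuits of $H\cup M$. By Lemma~\ref{lem:cubic}, we can isolate one of them at an additional cost of at most $n/4$.
\end{proof}

\section{Large Even Factors}\label{sec:results}

\subsection{The bound $(3m-k+3)/5$ for $k$ components}

\begin{theorem}\label{thm:main}
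Let $G$ be a connected graph with $m$ edges that has an even factor with at most $k$ components. Then
\[
\ell_k(G)\ \ge\ \frac{3m-k+3}{5}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reduce} we may assume that $G$ is $k$-saturated and has $n=\ell_k(G)$ vertices. Write $m=n+f$. Take $H$, the roots $r_i=a_ib_i$ for $i=1,\dots,\kappa$, and $D$ from Theorem~\ref{thm:upper}.

Let $\Gamma$ be the multigraph obtained from $G$ by replacing each $r_i$ by a new edge $r_i'=b_ia_{i+1}$, where $a_{\kappa+1}:=a_1$. Put $R:=\{r_1',\dots,r_\kappa'\}$. Edge sets $J'\supseteq R$ of $\Gamma$ correspond to edge sets $J$ of $G$ that contain all roots, and $J$ and $J'$ have the same degree at every vertex. The set $H'$ is a Hamiltonian circuit of $\Gamma$.

Let $J'\supseteq R$ be a connected even factor of $\Gamma$. A component of $J$ without a root would contain none of the vertices $a_i,b_i$. It would then be a component of $J'$ too, which is impossible. So every component of $J$ contains a root, and $J$ has at most $k$ components. As $G$ is $k$-saturated, $J$ is a 2-factor. Hence $J'$ is a Hamiltonian circuit.

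If in addition $J'$ avoids $D$, then $J=H$ by Theorem~\ref{thm:upper}. Thus $(R,D)$ isolates $H'$, and Theorem~\ref{thm:lower}(a) yields
\[
2f+2-n\ \le\ |R|+|D|\ \le\ \kappa+\tfrac12(f-\kappa+1).
\]
This is $3f\le2n+\kappa-3$. We conclude that $3m=3n+3f\le5n+k-3$.
\end{proof}

The theorem is tight for every $k$. Join $k$ disjoint copies of $K_4$ by $k-1$ bridges to form a connected graph. No even edge set contains a bridge, so $m=7k-1$ and $\ell_k=4k=(3m-k+3)/5$.

\subsection{The bound $(3m+4)/5$ for spanning closed trails}

\begin{theorem}\label{thm:exact}
Let $G$ be a supereulerian graph with $m\ge3$ edges, other than $K_4$, $K_{3,3}$ and the triangular prism. Then
\[
\ell_1(G)\ \ge\ \frac{3m+4}{5}.
\]
\end{theorem}

\begin{proof}
The three excluded graphs have no vertex of degree two. So by Proposition~\ref{prop:reduce} we may assume that $G$ is 1-saturated and has $n=\ell_1(G)$ vertices. With $m=n+f$, we have to show that $3f\le2n-4$. Theorem~\ref{thm:main} gives $3f\le2n-2$, and in particular $f<n$. Suppose that $3f\in\{2n-3,2n-2\}$.

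If $n\ge7$, then $f\ge4$. Proposition~\ref{prop:half} isolates a Hamiltonian circuit at cost at most $f/2$. Since $f/2\ge2$, Theorem~\ref{thm:lower} gives $2f+2-n\le f/2$. This is $3f\le2n-4$, a contradiction.

If $n\le6$, then $(n,f)$ is $(3,1)$, $(4,2)$ or $(6,3)$. The first is impossible in a simple graph, and the second is $K_4$. In the third case $G$ is not cubic, because the only cubic graphs on six vertices are $K_{3,3}$ and the prism. Hence $G$ has a vertex $v$ of degree two. Let $H$ be a Hamiltonian circuit. Sweeping the path $H-v$ isolates $H$ with $R=\emptyset$ and $|D|\le1$. Now Theorem~\ref{thm:lower}(b) gives $1\ge2f+2-n=2$, a contradiction.
\end{proof}

This result is tight for every $m$. Examples with ratio tending to $\frac35$ go back to \cite{LLM04}; here we also need the exact count.

\begin{proposition}\label{prop:examples}
For every $m\ge3$ there is a Hamiltonian graph $B_m$ with $m$ edges in which every even factor has at most $\lceil(3m+4)/5\rceil$ edges.
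\end{proposition}

\begin{proof}
A {\em chain of $j$ diamonds} has vertices $u_0,\dots,u_j$ and, for $i=1,\dots,j$, two further vertices $x_i,y_i$ and the five edges
\[
u_{i-1}x_i,\quad u_{i-1}y_i,\quad x_iy_i,\quad x_iu_i,\quad y_iu_i .
\]
Close the chain by a new path $u_j=w_0,w_1,\dots,w_s=u_0$, which is a circuit if $j=0$. Write $m=5j+c$ with $2\le c\le6$. If $c\le4$, take $s:=c$. If $c\ge5$, take $s:=c-1$ and add the edge $w_0w_2$. The resulting graph $B_m$ is simple and Hamiltonian, and it has $m$ edges.

Every edge of the new path meets a vertex of degree two, so every even factor contains this path. By parity at $w_2$, it does not contain the added edge $w_0w_2$. By parity of cuts, it contains exactly one of $u_{i-1}x_i,u_{i-1}y_i$ and exactly one of $x_iu_i,y_iu_i$, for each $i$. So it has at most $3j+s$ edges. For each of the five values of $c$ we have $s=\lceil(3c+4)/5\rceil$, and thus $3j+s=\lceil(3m+4)/5\rceil$.
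\end{proof}

We conclude:

\begin{corollary}
For $m\ge3$, the minimum of $\ell_1(G)$ over all supereulerian graphs with $m$ edges is $\lceil(3m+4)/5\rceil$, except that it is $4$ for $m=6$ and $6$ for $m=9$.
\end{corollary}

\section{Remarks on Related Bounds}

The examples above also show that Theorem~\ref{thm:main} is nearly exact when $m$ is large compared with $k$.

\begin{corollary}\label{cor:range}
Let $k\ge1$ and $m\ge7k-4$. Over all connected graphs with $m$ edges for which $\ell_k$ is defined, the minimum of $\ell_k$ is at least $\lceil(3m-k+3)/5\rceil$ and at most $\lceil(3m-k+5)/5\rceil$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:main}. For the upper bound, attach $k-1$ copies of $K_4$ by bridges to $B_{m'}$, where $m'=m-7(k-1)$. This graph has
\[
\ell_k\ =\ \lceil(3m'+4)/5\rceil+4(k-1)\ =\ \lceil(3m-k+5)/5\rceil .\qedhere
\]
\end{proof}

The two bounds coincide for three of the five residues of $3m-k$ modulo $5$. For $k\ge2$ and the other two residues they differ by one edge, and we have not closed this gap in general.

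Theorem~\ref{thm:main} also explains the constants known for unrestricted even factors. Suppose that a largest even factor of a connected graph has $\ell$ edges and $k$ components. Then $k\le\ell/3$, and the theorem gives $\ell\ge\frac9{16}(m+1)$, the bound of \cite{FK14}. If no component is a triangle, then $k\le\ell/4$, and it gives $\ell\ge\frac47(m+1)$, the bound that \cite{CF18} proves without this proviso.

For open trails the additive constant disappears:

\begin{corollary}
Let $s$ and $t$ be distinct vertices of a graph with $m$ edges. If there is a spanning $s$-$t$-trail, then there is one with at least $\frac35m$ edges. Chains of diamonds attain this bound.
\end{corollary}

\begin{proof}
Add a new vertex adjacent to $s$ and $t$, and apply Theorem~\ref{thm:exact}. Deleting the new vertex from the resulting closed trail leaves a spanning $s$-$t$-trail with at least $\frac15(3(m+2)+4)-2=\frac35m$ edges. Tightness follows from the parity argument in Proposition~\ref{prop:examples}.
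\end{proof}

Finally, Lemma~\ref{lem:parity} is not constructive. Given an even factor that is smaller than the bound of Theorem~\ref{thm:main}, we do not know whether a larger one with no more components can be found in polynomial time.

\small
\begin{thebibliography}{99}

\bibitem{CF18}
J.~Chen and G.~Fan. Large even factors of graphs. {\em Journal of Graph Theory}, 2018.

\bibitem{FK14}
O.~Favaron and M.~Kouider. Even factors of large size. {\em Journal of Graph Theory} 77 (2014), 58--67.

\bibitem{Hag18}
N.~Haghparast. Catlin's conjecture and maximum eulerian subgraph. arXiv:1812.03893, 2018.

\bibitem{HK19}
N.~Haghparast and D.~Kiani. Spanning Eulerian subgraphs of large size. {\em Graphs and Combinatorics} 35 (2019).

\bibitem{Jae79}
F.~Jaeger. A note on sub-Eulerian graphs. {\em Journal of Graph Theory} 3 (1979), 91--93.

\bibitem{LLM04}
D.~Li, D.~Li and J.~Mao. On maximum number of edges in a spanning eulerian subgraph. {\em Discrete Mathematics} 274 (2004), 299--302.

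\bibitem{NLX12}
Z.~Niu, H.-J.~Lai and L.~Xiong. Spanning subgraph with Eulerian components. {\em Discrete Mathematics} 312 (2012).

\bibitem{Pre26}
A proof of a conjecture on the maximum size of a spanning eulerian subgraph. Preprint, arXiv:2612.26275, December 2026.

\bibitem{Pul79}
W.~R.~Pulleyblank. A note on graphs spanned by Eulerian graphs. {\em Journal of Graph Theory} 3 (1979), 309--310.

\bibitem{She77}
J.~Sheehan. Graphs with exactly one Hamiltonian circuit. {\em Journal of Graph Theory} 1 (1977), 37--43.

\bibitem{SS06}
B.~Szegedy and C.~Szegedy. Symplectic spaces and ear-decomposition of matroids. {\em Combinatorica} 26 (2006), 353--377.

\bibitem{Tho78}
A.~G.~Thomason. Hamiltonian cycles and uniquely edge colourable graphs. {\em Annals of Discrete Mathematics} 3 (1978), 259--268.

\bibitem{Tut46}
W.~T.~Tutte. On Hamiltonian circuits. {\em Journal of the London Mathematical Society} 21 (1946), 98--101.

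\end{thebibliography}

\end{document}
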